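\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{thm}{Theorem}
\def\CC{\mathbb{C}}
\def\la{\mathsf{a}}
\def\lb{\mathsf{b}}
\DeclareMathOperator\Endo{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Row{Row}
\DeclareMathOperator\val{val}

\title{Quantum Wielandt Inequality without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a family of faithful quantum channels on $\CC^D$. We prove that if some composition of them has full Kraus rank, then so does a composition of length at most $2D^7$, and we characterize such families by an irreducibility condition. If the family is finite and every composition is primitive, then all compositions beyond a certain length have full Kraus rank. In the worst case this length is a tower of exponentials of height $\Theta(D)$, already for two channels. We also extend the quadratic Wielandt inequality for one matrix space to spaces that are not primitive.
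\end{abstract}

\section{Introduction}
This article answers the following question, which concerns the injectivity length of matrix product states whose tensors vary from site to site.
\begin{question}
Let $L_1,\dots,L_m$ be linear spaces of $D\times D$ matrices. How large must $k$ be for some product $L_{a_1}\cdots L_{a_k}$ to have dimension $D^2$? How large must it be for all such products to have dimension $D^2$?
\end{question}
Products of spaces and the other terms used here are defined in Section~\ref{sec:notation}. For $m=1$ the two parts of the question coincide, and the answer is the quantum Wielandt inequality. A bound $O(D^2)$ was conjectured in \cite{PVWC}. It was approached by the bounds $O(D^4)$ of \cite{SPWC} and $O(D^2\log D)$ of Micha\l{}ek and Shitov \cite{MS}, and then proved by Shitov \cite{Shitov} in the form $D^2+O(D)$.

The case $m\geq2$ arises for disordered spin chains and time-dependent quantum evolutions. Eventual strict positivity of the compositions is the standing hypothesis in the theory of ergodic quantum processes \cite{MovS}. It is equivalent to finiteness of the injectivity length, and this length governs the range of the parent Hamiltonian \cite{EMRS}.

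For nonnegative matrices both parts of the question are classical. Protasov and Voynov \cite{PV} characterized the families without zero rows or columns that have a positive product, and Blondel, Jungers and Olshevsky \cite{BJO} showed that length $O(D^3)$ then suffices. Cohen and Sellers \cite{CS} showed that if all long products are positive, then all products of length $2^D-2$ are. Our main theorem says that the first two results have quantum analogues, while in the third the exponential must be replaced by a tower. We write $\exp_k$ for the $k$-fold iterate of $x\mapsto 2^x$.

\begin{thm}
Let $D,m\geq2$, and let $L_1,\dots,L_m$ be the spans of the Kraus operators of $m$ faithful channels on $\CC^D$.
\begin{enumerate}
\item Some product of these spaces has dimension $D^2$ if and only if the operators $T\mapsto ATB^*$, with $A$ and $B$ in the same space $L_a$, act irreducibly on $\Endo(\CC^D)$. In that case there is such a product of length at most $2D^7$.
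\item If every nonempty product has a power of dimension $D^2$, then every product of length at least $\exp_{5D}(m)$ has dimension $D^2$. This holds for arbitrary matrix spaces.
\item For $D\geq96$ there are two channels that satisfy the hypothesis of (2) and have a composition of length at least $\exp_{\lfloor D/24\rfloor-4}(2)$ that is not even strictly positive.
\end{enumerate}
\end{thm}

Our main tool is to restrict a matrix space to the image of a generic product. For a single space $L$ this gives a cancellation law with no hypothesis on $L$: if an inclusion $RL^N\subset SL^N$ holds for one exponent, then it holds for all exponents from $D^2-1$ on (Theorem~\ref{thm:one}). In particular, $D^2-1$ bounds the stabilization length in the generalized quantum Wielandt inequality of \cite{FAPC} for matrix product states with a boundary.

Several ingredients come from earlier work. As in \cite{MS}, part (1) is proved by first finding a matrix of low rank. The growth of the spaces $L^*L$ under composition was used for a single channel in \cite{SRD}. Nested repetitions of words, which we use in part (2), appear in the finiteness theorem of Lagarias and Wang \cite{LW}. The closest earlier result to part (2) that we know is the decidability of pathwise observability \cite{BE}, which concerns spaces spanned by one invertible matrix and a left ideal. Part (3) adapts Stockmeyer's nested counters \cite{Stockmeyer}; see also \cite{CG}.

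We do not settle the related conjecture of Paz \cite{Paz} on products of length at most $k$. The best general bound known there is $3D/\sqrt2-2$ \cite{VGSA}.

\section{Notation}\label{sec:notation}
Let $V=\CC^D$ with $D\geq2$. Elements of $V$ are columns and elements of $V^*$ are rows. The product $RS$ of two linear spaces of matrices is the span of the products of their elements. Given spaces $L_a\subset\Endo(V)$ indexed by an alphabet, and a word $w=a_1\cdots a_k$ of length $|w|=k$, we put $L_w:=L_{a_1}\cdots L_{a_k}$. The empty word gives $\CC I$. A \emph{factor} of a word is a block of consecutive letters. We call a space $S\subset\Endo(V)$:
\begin{enumerate}
\item \emph{full} if $S=\Endo(V)$, and \emph{primitive} if some power of it is full,
\item \emph{transitive} if $\phi Sv\neq0$ for all nonzero $\phi\in V^*$ and $v\in V$,
\item \emph{nondegenerate} if $\phi S\neq0$ and $Sv\neq0$ for all nonzero $\phi\in V^*$ and $v\in V$.
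\end{enumerate}
We apply these terms to a word $w$ when they apply to $L_w$. If all letters are nondegenerate, then so are all words, and a word with a full (or transitive) factor is itself full (or transitive).

A \emph{channel} is a map $\Phi(T)=\sum_i A_iTA_i^*$ with $\sum_i A_i^*A_i=I$. The span of the $A_i$ is its \emph{Kraus space}, and the dimension of that space is its \emph{Kraus rank}. Composing channels multiplies their Kraus spaces. The channel is \emph{faithful} if $\Phi(I)$ is invertible, that is, if its Kraus space is nondegenerate. It is \emph{strictly positive} if it sends every density matrix to an invertible one, that is, if its Kraus space is transitive.

A \emph{generic element} of a space is a linear combination of a basis with indeterminate coefficients. The \emph{generic product} $X_w$ is a product of generic elements of $L_{a_1},\dots,L_{a_k}$, with new indeterminates at each position. Its rank is denoted by $r(w)$. The coefficients of the polynomial $X_w$ span $L_w$, which gives:
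\begin{itemize}
\item[$(*)$] If the indeterminates of $X_w$ are algebraically independent over a field $F\supset\CC$, then every homogeneous linear equation over $F$ satisfied by $X_w$ is satisfied by all of $L_w$.
\end{itemize}

\section{Wielandt's Inequality for an arbitrary space}
In this section $L\subset\Endo(V)$ is any linear space. Let $X_1,X_2,\dots$ be generic elements of $L$ in disjoint sets of indeterminates, and let $K$ be the field they generate over $\CC$. For a matrix space $S$ and a subspace $U\subset K^D$, we write $S|_U$ for the $K$-span of the restrictions of the elements of $S$ to $U$.

\begin{lemma}\label{lem:stable}
There are integers $a,\nu\geq0$ with $a+\nu=D^2-1$ such that the spaces $U_j:=\im(X_{j+1}\cdots X_{j+\nu})$ have the following property. For each $j\geq0$, the product $X_1\cdots X_j$ maps $U_j$ isomorphically onto $U_0$, and
$$L^{a+j}|_{U_j}=L^a|_{U_0}\circ X_1\cdots X_j.$$
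\end{lemma}
\begin{proof}
Let $\nu\geq0$ be the least integer for which $X_1\cdots X_\nu$ and $X_1\cdots X_{\nu+1}$ have the same rank, and call this rank $e$. Then $\nu\leq D-e$, so $a:=D^2-1-\nu$ is nonnegative. We have $X_jU_j\subset U_{j-1}$, and the spaces $U_j$, $X_jU_j$, $U_{j-1}$ all have dimension $e$. Thus $X_j$ maps $U_j$ isomorphically onto $U_{j-1}$. If $e=0$ there is nothing more to prove.

Suppose $e>0$. The number $\kappa_b:=\dim_K L^b|_{U_j}$ does not depend on $j$, as one sees by renaming indeterminates. The inclusion
\begin{equation}\label{eq:incl}
L^b|_{U_{j-1}}\circ X_j\subset L^{b+1}|_{U_j}
\end{equation}
gives $1=\kappa_0\leq\kappa_1\leq\dots\leq De$. So there is $b\leq De-1$ for which \eqref{eq:incl} is an equality for all $j$. Multiplying on the left by $L$, we get equality for all larger $b$. Since $De+\nu\leq De+D-e\leq D^2$, this covers every $b\geq a$. The lemma follows by induction on $j$.
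\end{proof}

\begin{theorem}\label{thm:one}
Let $L,R,S\subset\Endo(V)$ be linear spaces.
\begin{enumerate}
\item If $RL^N\subset SL^N$ for some $N$, then $RL^k\subset SL^k$ for all $k\geq D^2-1$.
\item If $L$ is nondegenerate and some power of $L$ contains a matrix of rank one, then so does $L^{D^2-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The inclusion is preserved by multiplication by $L$ on the right. So we may assume that $N=a+j$ with $j\geq0$, and that $k=a+\nu$. Restrict the inclusion to $U_j$ and cancel the isomorphism of Lemma~\ref{lem:stable}. This gives $RL^a|_{U_0}\subset SL^a|_{U_0}$. Hence, for every $C\in RL^a$, the matrix $CX_1\cdots X_\nu$ lies in the $K$-span of $SL^{a+\nu}$. By $(*)$ we get $CL^\nu\subset SL^{a+\nu}$.

(2) Let $0\neq v\phi\in L^N$. By nondegeneracy all higher powers also contain matrices of rank one, so we may assume that $N=a+j$. As $\phi L^\nu\neq0$, the row $\phi$ does not vanish on $U_j$. By Lemma~\ref{lem:stable}, the space $L^a|_{U_0}$ contains a map of rank one. Composing it with $X_1\cdots X_\nu$ gives a matrix of rank one in the $K$-span of $L^{a+\nu}$. It remains to give the indeterminates general complex values.
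\end{proof}

\begin{corollary}
Let $k\geq D^2-1$.
\begin{enumerate}
\item If $L^{N+p}=L^N$ for some $N$, then $L^{k+p}=L^k$.
\item If $L^N$ equals the algebra $\mathcal A=\sum_{j\geq1}L^j$ for some $N\geq2$, then $L^k=\mathcal A$. In particular, $L^k$ is full whenever $L$ is primitive.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem~\ref{thm:one} to the spaces $L^p$ and $\CC I$ in both orders. In (2), the space $L^{N+1}=\sum_{j\geq2}L^j$ lies between $L^N$ and $\mathcal A$. So $L^{N+1}=L^N$, and (1) applies.
\end{proof}

\section{Wielandt's Inequality for some product}
In this section the $L_a$ are Kraus spaces of faithful channels. We consider the condition:
\begin{itemize}
\item[(P)] The only subspaces of $\Endo(V)$ invariant under all operators $T\mapsto ATB^*$, where $A,B\in L_a$ for a common letter $a$, are $0$ and $\Endo(V)$.
\end{itemize}

\begin{lemma}\label{lem:pair}
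Assume (P). For every nonzero matrix $T$ and every nonzero linear form $\lambda$ on $\Endo(V)$, there are a word $u$ with $|u|\leq D^2-1$ and matrices $A,B\in L_u$ such that $\lambda(ATB^*)\neq0$. In particular, for nonzero $\phi_1,\phi_2\in V^*$ and $v_1,v_2\in V$, some word $u$ with $|u|\leq D^2-1$ satisfies both $\phi_1L_uv_1\neq0$ and $\phi_2L_uv_2\neq0$.
\end{lemma}
\begin{proof}
Consider the span of all $ATB^*$ with $A,B\in L_u$ and $|u|\leq k$. By (P) it grows strictly with $k$ until it is full. For the last claim, take $T=v_1v_2^*$ and $\lambda(Y)=\phi_1Y\phi_2^*$.
\end{proof}

\begin{lemma}\label{lem:scramble}
Assume (P). There is a word $s$ with $|s|\leq(D^2-1)^2$ such that $L_s^*L_s$ is full.
\end{lemma}
\begin{proof}
Put $N_w:=L_w^*L_w$. Every $N_u$ contains $I$, so $N_{uw}=L_w^*N_uL_w\supset N_w$. Suppose that $N_w$ is not full, and choose $T\neq0$ with $\tr(N_wT)=0$. By nondegeneracy there are $A,B\in L_w$ with $ATB^*\neq0$. Lemma~\ref{lem:pair} gives a word $u$ with $|u|\leq D^2-1$ and $A',B'\in L_u$ such that
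$$0\neq\tr(A'ATB^*B'^*)=\tr\big((B'B)^*(A'A)T\big).$$
Thus $N_{uw}\neq N_w$. Starting from the empty word, we need at most $D^2-1$ such steps.
\end{proof}

The next proof uses a theorem of Razmyslov \cite{Razmyslov}: for every $n$ there is a multilinear noncommutative polynomial of positive degree whose values on $n\times n$ matrices are scalar and not all zero.

\begin{lemma}\label{lem:rankone}
Let $L$ be the Kraus space of a channel $\Phi$, not necessarily faithful. If $L^*L$ is full, then some positive power of $L$ contains a matrix of rank one.
\end{lemma}
\begin{proof}
We use induction on $D$, starting from the trivial case $D=1$. Below, ``invariant'' means invariant under $L$. The hypotheses pass to the restriction of $L$ to a nonzero invariant subspace.

{\bf Step 1:}
For nonzero $x,y\in V$ we have
$$\tr\big(\Phi(xx^*)\Phi(yy^*)\big)=\sum_{i,j}|x^*A_i^*A_jy|^2>0.$$
So the images of two nonzero positive semidefinite matrices never have orthogonal supports. Consequently $\Phi$ strictly decreases the trace norm of every nonzero traceless Hermitian matrix. By compactness it is a strict contraction on such matrices. Hence there is a density matrix $\rho$ with $\Phi^N(T)\to\tr(T)\rho$ for all $T$.

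The space $V_0:=\im\rho$ is invariant, and it lies in every nonzero invariant subspace. If $V_0=V$, then the Choi matrices of the $\Phi^N$ converge to the invertible matrix $\rho\otimes I$. Their ranks are the numbers $\dim L^N$, so $L^N$ is full for large $N$, and we are done. Otherwise, choose a maximal proper invariant subspace $S\supset V_0$. We write $\bar A$ for the operator induced by $A$ on $V/S$.

{\bf Step 2:}
Suppose that some nonzero $H\in L^N$ has $\bar H=0$. The invariant subspace $S'$ generated by $\im H$ lies in $S$. By induction, some power of $L$ contains a matrix $G$ whose restriction to $S'$ has rank one. By the definition of $S'$, there are $j\geq0$ and $A\in L^j$ with $GAH\neq0$. This matrix has rank one.

{\bf Step 3:}
It remains to rule out the case that $A\mapsto\bar A$ is injective on every $L^N$. In this case $\bar L$ is nonzero and irreducible, so its nonempty products span $\Endo(V/S)$ by Burnside's theorem. Razmyslov's polynomial is therefore nonzero at some tuple of such products. As the polynomial is multilinear, we obtain $p\geq1$ and $z\in L^p$ with $\bar z=I$.

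By injectivity on $L^{p+1}$, the matrix $z$ commutes with $L$. Its eigenspaces are thus invariant, and each of them contains $V_0$. So $1$ is the only eigenvalue of $z$, and $z$ is the identity on $V_0$. Since $z$ is invertible and $zL^{kp}\subset L^{(k+1)p}$, there is $k_0$ such that $L^{kp}=z^{k-k_0}L^{k_0p}$ for all $k\geq k_0$.

Multiplication by $z$ changes neither $\bar A$ nor $A|_{V_0}$. Injectivity on $L^{k_0p}$ therefore gives a constant $C$ such that, in the Hilbert--Schmidt norm,
$$\|A|_{V_0}\|^2\leq C\|\bar A\|^2\qquad\text{for all }k\geq k_0\text{ and }A\in L^{kp}.$$
Let $\Pi$ be the orthogonal projector onto $S^\perp$. Summing over the Kraus operators of $\Phi^{kp}$, we get
$$\dim V_0\leq C\tr\big(\Pi\,\Phi^{kp}(I)\big).$$
The right side tends to $CD\tr(\Pi\rho)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finish}
Assume (P). If $L_t$ contains a matrix $v\phi$ of rank one, then there is a full word of length at most $2D(|t|+D^2-1)$.
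\end{lemma}
\begin{proof}
For a word $x$ put $U(x):=\{z\in V: z\phi\in L_x\}$, so that $v\in U(t)$. Suppose $U(x)\neq V$. Choose a nonzero $\psi\in V^*$ vanishing on $U(x)$, and $A\in L_x$ with $\psi A\neq0$. By Lemma~\ref{lem:pair}, some $u$ with $|u|\leq D^2-1$ satisfies $\phi L_uv\neq0$ and $\psi AL_uv\neq0$. The first condition gives
$$U(x)\subset L_xL_uv\subset U(xut),$$
and the second shows that the first inclusion is strict. After at most $D-1$ steps we have a word $x$ with $V\phi\subset L_x$.

The transposed argument gives a word $y$ with $vV^*\subset L_y$. Finally, choose $u$ with $|u|\leq D^2-1$ and $\phi L_uv\neq0$. Then $xuy$ is full. It consists of at most $2D$ copies of $t$, joined by words of length at most $D^2-1$.
\end{proof}

\begin{theorem}\label{thm:some}
For any family of faithful channels on $\CC^D$, the following are equivalent: some word is full; condition (P) holds; some word of length at most $2D^7$ is full.
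\end{theorem}
\begin{proof}
If $w$ is full and $T\neq0$, then $L_wTL_w^*$ is full, which implies (P). Conversely, assume (P) and take $s$ from Lemma~\ref{lem:scramble}. By Lemma~\ref{lem:rankone} and Theorem~\ref{thm:one}(2), the space $L_s^{D^2-1}$ contains a matrix of rank one. Lemma~\ref{lem:finish} now gives a full word of length at most $2D\big((D^2-1)^3+D^2-1\big)\leq2D^7$.
\end{proof}

\begin{remark}
Suppose the channels are drawn independently from a fixed distribution that gives each letter positive probability. Then every word occurs almost surely. So (P) is necessary and sufficient for the injectivity length to be almost surely finite.
\end{remark}

\begin{remark}
We do not expect the exponent $7$ to be optimal. Wielandt's classical example shows that it cannot be lowered below $2$.
\end{remark}

\section{Wielandt's Inequality for all products}
In this section the $L_a$ are arbitrary nondegenerate spaces, indexed by $m\geq2$ letters. We first reduce fullness to transitivity. The next lemma follows from results of \cite{DMR}; here is a short proof.

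\begin{lemma}\label{lem:trans}
A product of $D$ transitive spaces is full.
\end{lemma}
\begin{proof}
Call $S$ \emph{$j$-transitive} if its restriction to every $j$-dimensional subspace $U$ is all of $V\otimes U^*$. Let $1\leq j<D$, let $S$ be $j$-transitive and let $R$ be transitive. It suffices to show that $RS$ is $(j+1)$-transitive.

Let $\dim U=j+1$. The restriction $S|_U$ has codimension at most $D$ in $V\otimes U^*$. For a two-dimensional subspace $E\subset U^*$, the tensors $z\otimes\zeta$ with $\zeta\in E$ form a closed cone of dimension $D+1$, so $S|_U$ contains a nonzero one. Hence the span $H$ of all $\zeta$ that occur in rank one elements of $S|_U$ has codimension at most one in $U^*$. As $R$ is transitive, $RS|_U\supset V\otimes H$. If $H$ is the annihilator of a nonzero vector $u$, then $RSu=V$ supplies the remaining quotient.
\end{proof}

A \emph{framing} of a word is a factorization $w=y'xy$, whose parts may be empty. Let $\xi'$ and $\xi$ be disjoint sets of indeterminates for $X_{y'}$ and $X_y$. Over the field $\CC(\xi',\xi)$, consider the projective algebraic set
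$$Z=\{(\phi,v)\in\mathbb P(\Row X_{y'})\times\mathbb P(\im X_y):\ \phi L_xv=0\},$$
where $\Row$ denotes the row space. It is a linear section of the Segre variety $\mathbb P^{D-1}\times\mathbb P^{D-1}$, whose degree is $\binom{2D-2}{D-1}$. By B\'ezout's inequality, $Z$ has fewer than $4^D$ irreducible components. We define the \emph{weight} of the framing as
$$r(y')+r(y)+\dim Z,\qquad\text{where }\dim\emptyset=-1.$$

If $Z$ is empty, then $w$ is transitive. Indeed, for nonzero complex $\phi$ and $v$, nondegeneracy gives $\phi X_{y'}\neq0$ and $X_yv\neq0$, and so $\phi X_{y'}L_xX_yv\neq0$. In particular, a word with a framing of weight at most $1$ is transitive. The empty word has weight $4D-3$.

\begin{lemma}\label{lem:key}
Let $w=y'xy$ be a framing with $Z\neq\emptyset$. Put $t=4^D$, and let
$$W=wu_1wu_2\cdots u_{t-1}w$$
with nonempty words $u_i$. If every nonempty factor of $W$ is primitive, then $W$ has a framing of smaller weight than that of $w$.
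\end{lemma}
\begin{proof}
Put $d=\dim Z$ and $c_i=yu_iy'$, so that $W=y'\,xc_1xc_2\cdots c_{t-1}x\,y$.

{\bf Step 1:}
The word $Y=c_1x\cdots c_{t-1}xy$ begins with $y$, so $\im X_Y\subset\im X_y$. The algebraic set of the framing $W=y'\cdot x\cdot Y$ is therefore contained in $Z$, after extension of scalars. If $r(Y)<r(y)$, this framing has smaller weight. The same argument applies on the other side to $Y'=y'xc_1\cdots xc_{t-1}$. So we may assume
\begin{equation}\label{eq:ranks}
r(Y')=r(y'),\qquad r(Y)=r(y).
\end{equation}
Let $\tilde Z$ be the algebraic set of the framing $W=y'\cdot(xc_1\cdots c_{t-1}x)\cdot y$. It suffices to prove that $\dim\tilde Z<d$. Suppose otherwise.

{\bf Step 2:}
Take $X_{Y'}$ and $X_Y$ in disjoint sets of indeterminates, which we call \emph{left} and \emph{right}. Let $K$ be the field generated by all of them. For $1\leq i\leq t$, let $\xi_i'$ be the left indeterminates of the factor $y'$ in the $i$-th copy of $w$, and let $\xi_i$ be the right indeterminates of the factor $y$ in that copy. We define $\tilde Z$ using $\xi_1'$ and $\xi_t$, and extend scalars to $K$.

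Let $(\phi,v)$ be the generic point of a component of $\tilde Z$ of dimension at least $d$. When we adjoin a projective point to a field, we adjoin the ratios of its coordinates. Using the corresponding parts of $X_{Y'}$ and $X_Y$, put
$$\phi_i=\phi X_{xc_1\cdots xc_{i-1}},\qquad v_i=X_{c_ix\cdots c_{t-1}x}\,v.$$
By \eqref{eq:ranks}, these multiplications are injective on the row space containing $\phi$ and on the image containing $v$. Thus $\phi_i$ and $v_i$ are nonzero. Moreover, $\phi$ is recovered from $\phi_i$ by a linear map defined over the left indeterminates, and $v$ from $v_i$ by one defined over the right indeterminates. In particular, $K(\phi_i,v_i)=K(\phi,v)$ has transcendence degree at least $d$ over $K$.

On the other hand, the equations of $\tilde Z$ imply $\phi_iL_xv_i=0$. So $(\phi_i,v_i)$ lies on the copy of $Z$ defined by $\xi_i'$ and $\xi_i$, which has dimension $d$. Comparing transcendence degrees gives two facts:
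\begin{itemize}
\item[(a)] $(\phi_i,v_i)$ is the generic point of a component of this copy of $Z$;
\item[(b)] the indeterminates other than $\xi_i'$ and $\xi_i$ are algebraically independent over the field $E_i:=\CC(\xi_i',\xi_i,\phi_i,v_i)$.
\end{itemize}
There are fewer than $t$ components, so two indices $i<j$ give the same one. Hence there is a $\CC$-isomorphism $E_j\to E_i$ that takes $(\xi_j',\xi_j,\phi_j,v_j)$ to $(\xi_i',\xi_i,\phi_i,v_i)$.

{\bf Step 3:}
Put $p=xc_i\cdots xc_{j-1}$ and $q=c_ix\cdots c_{j-1}x$. Then $px=xq$ and $v_i=X_qv_j$. We claim that for every $N\geq0$ there is a nonzero row $\psi$, with entries in $\CC(\xi_i',\phi_i)$, such that
$$\psi L_{p^Nx}v_i=0.$$
For $N=0$ take a representative of $\phi_i$. Suppose that $\psi$ works for $N$, so that $\psi L_{p^Nx}X_qv_j=0$. By Step 2, the entries of $\psi$ are rational functions of $\phi_j$ and the left indeterminates. The indeterminates of $X_q$ are right indeterminates outside $\xi_j$. By (b) for the index $j$, they are algebraically independent over the field generated by $E_j$ and the left indeterminates. So $(*)$ gives
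$$\psi L_{p^{N+1}x}v_j=\psi L_{p^Nx}L_qv_j=0.$$

Rescale $\psi$ to be a polynomial in the left indeterminates outside $\xi_j'$, with coefficients defined over $\CC(\xi_j',\phi_j)$. By (b) again, each coefficient annihilates $L_{p^{N+1}x}v_j$. Choose a nonzero coefficient and apply the isomorphism $E_j\to E_i$. This proves the claim for $N+1$.

It follows that no word $p^Nx$ is full. But $p$ is a nonempty factor of $W$, hence primitive, and $x$ is nondegenerate. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
Let $L_1,\dots,L_m\subset\Endo(\CC^D)$ be nondegenerate. Every word of length at least $\exp_{5D}(m)$ is full or has a nonempty factor that is not primitive.
\end{theorem}
\begin{proof}
We consider only words whose nonempty factors are all primitive. Define
$$f_0=0,\qquad f_{k+1}=4^Dm^{f_k}(f_k+1).$$
We claim that every such word of length $f_k$ has a factor that is transitive or has a framing of weight at most $4D-3-k$. For $k=0$ take the empty word. A word of length $f_{k+1}$ splits into $4^Dm^{f_k}$ blocks of length $f_k$, each followed by one letter. Some block occurs $4^D$ times. Take the factor $w$ of this block given by induction. If $w$ is not transitive, then its set $Z$ is nonempty, and Lemma~\ref{lem:key} applies to $4^D$ of its copies. This proves the claim.

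So every such word of length $f_{4D-4}$ is transitive. By Lemma~\ref{lem:trans}, every such word of length at least $Df_{4D-4}$ is full.

To estimate this number, put $\beta=2D+\log_2m$. Then $f_{k+1}+1\leq2^{\beta(f_k+1)}$. Since $2\beta\leq2^\beta$, induction gives $2\beta(f_k+1)\leq\exp_k(2\beta)$. Finally, $2\beta\leq2^{D+1}m\leq\exp_{D+1}(m)$, so $Df_{4D-4}\leq\exp_{5D}(m)$.
\end{proof}

A primitive space is nondegenerate, so Theorem~\ref{thm:all} implies part (2) of the main theorem.

\section{The tower is necessary}
A function $f$ on words is a \emph{series of size $n$} if $f(u)=\alpha M_u\beta$ for a row $\alpha$, a column $\beta$ and $n\times n$ matrices $M_a$. Here $M_u$ is the product of the $M_a$ along $u$. Sizes add under sums of series, and the size can be increased by padding with zeros. A word \emph{avoids} $f$ if $f$ vanishes on all its factors.

\begin{lemma}\label{lem:series}
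For every $k\geq2$ there is a series $g$ of size $24k+44$ on two letters that is avoided by only finitely many words, one of which has length at least $\exp_{k-2}(2)$.
\end{lemma}
\begin{proof}
{\bf Step 1:}
We first use three letters: an opening bracket $\langle$ and two closing brackets $0$ and $1$. Let $h(u)$ be the number of opening brackets in $u$ minus the number of closing ones. A \emph{tree of depth at most $j$} is a nonempty word $t$ with $h(t)=0$ whose nonempty proper prefixes satisfy $1\leq h\leq j$. It has a unique decomposition
$$t=\langle\, t_1\cdots t_s\,\varepsilon,\qquad\varepsilon\in\{0,1\},$$
where the \emph{children} $t_i$ are trees of depth at most $j-1$. We call $\varepsilon$ the \emph{label} of $t$. Let $\val(t)$ be the integer whose binary digits are the labels of $t_1,\dots,t_s$, with $\val(t)=0$ if $s=0$.

Call a word $u$ \emph{bad} in each of the following cases:
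\begin{enumerate}
\item $h(u)=k+1$, and all nonempty proper prefixes satisfy $1\leq h\leq k$;
\item the same holds with $-h$ in place of $h$;
\item $u=tt'$ for trees $t,t'$ of depth at most $k$ with $\val(t')\neq\val(t)+1$.
\end{enumerate}
Each of the first two sets is recognized by a partial deterministic automaton with $k+2$ states, which records the height. So its indicator function is a series of size $k+2$.

The concatenations of two trees of depth at most $k$ are recognized in the same way with $2k+3$ states. Attach to each state three coordinates holding a vector $(1,x,x')$, initially $(1,0,0)$. When a label $\varepsilon$ brings the height from $2$ to $1$, replace $x$ by $2x+\varepsilon$ in the first tree, and $x'$ by $2x'+\varepsilon$ in the second. In the final state, output $x'-x-1$. These operations are linear, so they define a series of size $6k+9$ whose support is the third set. The three sets are disjoint. Hence the bad words form the support of a series $f$ of size $8k+13$.

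{\bf Step 2:}
Only finitely many words avoid $f$. First, for each $j\leq k$, only finitely many trees of depth at most $j$ avoid $f$. This follows by induction on $j$, since the children of such a tree have distinct values.

If infinitely many words avoided $f$, then by K\"onig's lemma an infinite word would. A shortest factor with $|h|=k+1$ is bad, so the heights of its prefixes differ by at most $k$. Consider the least height attained infinitely often. From some point on the height never falls below this level, and the returns to it cut the word into trees of depth at most $k$. Their values increase strictly, contradicting the preceding paragraph.

{\bf Step 3:}
Put $n_1=1$ and $n_{j+1}=2^{n_j}$. For $j\leq k$ and $0\leq i<n_j$, we construct a tree of depth at most $j$ with value $i$ and any prescribed label. For $j=1$ take $\langle\varepsilon$. For $j+1$, take $n_j$ children from the previous stage, with values $0,1,\dots,n_j-1$ in this order, whose labels spell $i$ in binary.

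Now concatenate trees from stage $k$ with values $0,1,\dots,n_k-1$. All heights lie between $0$ and $k$. Two adjacent factors that are trees are either consecutive children of one tree or consecutive terms of the concatenation. So this word avoids $f$, and its length is at least $n_k=\exp_{k-2}(2)$.

{\bf Step 4:}
Let $\gamma$ encode the three letters as $\lb$, $\la\lb$ and $\la\la\lb$. Take three copies of the state space of $f$. Let $\la$ move the first copy to the second and the second to the third, and annihilate the third. Let $\lb$ move each copy to the first, applying the matrix of the corresponding letter. With one more coordinate to read an initial $\lb$, we get a series that equals $f(u)$ on $\lb\gamma(u)$ and vanishes on all other words. Add the indicator function of $\la\la\la$, which has size $4$. The resulting series $g$ has size $3(8k+13)+5=24k+44$.

A word $\lb\gamma(u)$ avoids $g$ if and only if $u$ avoids $f$. Every word of length at least three that avoids $g$ takes this form after deleting at most two letters from each end. The lemma follows from Steps 2 and 3.
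\end{proof}

\begin{theorem}\label{thm:lower}
For $D\geq96$ there are two faithful channels on $\CC^D$ such that all sufficiently long words are full, while some word of length at least $\exp_{\lfloor D/24\rfloor-4}(2)$ is not transitive.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:series} with $k=\lfloor D/24\rfloor-2$, and write $g(u)=\alpha M_u\beta$ with matrices of size $D-2$. Let $V=\CC e_0\oplus\CC^{D-2}\oplus\CC e_1$. For each of the two letters $c$, define $A_c$ by
$$A_ce_0=\beta,\qquad A_cz=M_cz+(\alpha z)e_1\quad(z\in\CC^{D-2}),\qquad A_ce_1=0.$$
Then $e_1^*A_{cuc'}e_0=g(u)$ for all letters $c,c'$ and words $u$, and $e_1^*A_we_0=0$ if $|w|\leq1$. Put
$$L_c=\CC A_c+e_0V^*+Ve_1^*.$$

This space is nondegenerate. It is also a Kraus space. To see this, scale a basis $B_i$ so that $I-\sum_iB_i^*B_i$ is positive definite, write this difference as $\sum_jz_jz_j^*$, and adjoin the operators $e_0z_j^*\in L_c$.

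Every sufficiently long word has a factor $c_1c_2uc_3c_4$, with letters $c_i$ and $g(u)\neq0$. The space of this factor contains $(Ve_1^*)A_{c_2uc_3}(e_0V^*)=\Endo(V)$, so the word is full.

On the other hand, if $w$ avoids $g$, then
$$L_we_0\subset\operatorname{span}\{A_pe_0:\ p\text{ is a prefix of }w\}\subset\ker e_1^*.$$
The second inclusion follows from the formula for $e_1^*A_pe_0$. The first follows by induction on $|w|$, adding letters on the left, since $L_cz\subset\CC A_cz+\CC e_0$ for $z\in\ker e_1^*$. Hence the long word of Lemma~\ref{lem:series} is not transitive.
\end{proof}

\begin{remark}
Theorems~\ref{thm:all} and~\ref{thm:lower} determine the height of the tower up to a constant factor, both for the injectivity length and for the index of strict positivity. We have not determined this constant.
\end{remark}

\end{document}
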